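\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\relint}{relint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\Pd}{\mathcal{P}}

\title{Constrained clustering via diagrams:\\
A short proof by minimizing the imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brieden, Gritzmann and Klemm characterized the optimal clusterings with
prescribed cluster weights, and the relative interior of the set they form,
by generalized Voronoi diagrams. We give a short proof from first principles.
Among all clusterings that fit into some diagram, take one of least imbalance.
It is balanced, since otherwise its most overfull cells could be shrunk until
they give away part of a point. The proof uses no duality or separation theorem
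and no auxiliary graph. Combined with a standard rounding, the same step yields
nearly balanced integer clusterings in polynomial time.
\end{abstract}

\section{Introduction}

\paragraph{Constrained Clustering}
In electoral districting and related problems, finitely many weighted points
are to be distributed among $k$ clusters of prescribed weights at least cost.
Brieden, Gritzmann and Klemm \cite{BGK} proved, for arbitrary cost functions,
that such a fractional clustering is optimal exactly when its clusters lie in
the cells of an additively weighted generalized Voronoi diagram. The cells can
be chosen to contain no further data points exactly when the clustering is in
the relative interior of the optimal face. For earlier results on power
diagrams see \cite{AHA}, \cite{BG}.

We reprove this correspondence \cite[Theorem 1, Corollaries 2 and 3]{BGK} in
full, together with its consequences for rounding
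\cite[Lemma 4, Theorem 5]{BGK}. References serve for credit and comparison
only; no proof below depends on them.

\paragraph{Known Proofs}
The derivation in \cite{BGK} leaves the existence of the diagrams to linear
programming: it needs strong duality and the existence of strictly
complementary solutions \cite{GT}. The simplest self-contained proofs known to
us come from network flows \cite[Chapter 9]{AMO}. One builds the exchange graph
of an optimal solution, excludes negative cycles, and takes shortest-path
distances as additive weights. Strictness then requires a study of the cycles
of length zero; see \cite[Section 3]{SSB} and \cite{CEFF} for the assignment
problem. Primal-dual proofs use augmenting paths instead, to decide which
additive weights to change.

\paragraph{Diagrams via Least Imbalance}
Closest to our proof is that of Gei\ss, Klein, Penninger and Rote \cite{GKPR}
for continuous measures, which builds on \cite{AHA}. From it we take the idea
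of minimizing the sum of squared excesses and shrinking the cells of largest
excess. They minimize over the additive weights. This requires cell volumes
that vary continuously, which fails for finite point sets. It also requires a
reduction to bounded weights and an intermediate value argument.

Our contribution is to minimize over the \emph{clusterings} that fit into some
diagram. These form a compact set for a trivial reason, points on cell
boundaries cause no trouble, and an improvement changes just two entries of a
matrix. The strict part of the correspondence then follows by applying the
non-strict part to perturbed costs.

\paragraph{Organization of the Paper}
Section~\ref{sec:main} fixes the notation and proves the correspondence.
Section~\ref{sec:int} treats integer clusterings and running time.
Section~\ref{sec:concl} compares the ingredients of the proofs.

\section{Definitions and Methodology}\label{sec:main}

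We introduce clusterings in Section~\ref{sec:clust} and diagrams in
Section~\ref{sec:diag}. The proof of the correspondence occupies
Section~\ref{sec:corr}.

\subsection{Constrained Clustering}\label{sec:clust}

Let $X=\{x_1,\dots,x_m\}$ be a subset of an arbitrary set $\mathcal X$. We are
given weights $\omega_1,\dots,\omega_m>0$ and capacities
$\kappa_1,\dots,\kappa_k>0$ with $\sum_j\omega_j=\sum_i\kappa_i$. Throughout,
$i,l\in[k]:=\{1,\dots,k\}$ index clusters and $j$ indexes points.

A \emph{clustering} is a matrix $y\in\R_{\ge0}^{k\times m}$ with
$\sum_i y_{ij}=\omega_j$ for all $j$. Thus $y_{ij}$ is the mass of $x_j$ in
cluster $i$. (The fractions $\xi_{i,j}=y_{ij}/\omega_j$ of \cite{BGK} differ
only by a scaling of coordinates.) The \emph{weight} of cluster $i$ is
$\sum_j y_{ij}$. Its \emph{excess} and the \emph{imbalance} of $y$ are
\[
  e_i:=\sum_j y_{ij}-\kappa_i,\qquad Q(y):=\sum_i e_i^2 .
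\]
The excesses sum to zero. If they all vanish, $y$ is \emph{strongly balanced};
we write $\BC$ for the set of these clusterings.

\subsection{Generalized Voronoi Diagrams}\label{sec:diag}

Let $\hat f_1,\dots,\hat f_k\colon\mathcal X\to\R$ be arbitrary functions, for
instance the transformed distances $h(d_i(s_i,\cdot))$ of \cite{BGK}. Then
$c_{ij}:=\hat f_i(x_j)$ is an arbitrary real matrix of \emph{costs}. For
$\mu\in\R^k$, the \emph{diagram} $\Pd(\mu)$ has the cells
\[
  P_i:=\{x\in\mathcal X:\ \hat f_i(x)+\mu_i\le\hat f_l(x)+\mu_l
  \text{ for all } l\}.
\]
It is \emph{feasible} for a clustering $y$ if $y_{ij}>0$ implies $x_j\in P_i$,
that is, if
\begin{equation}\label{eq:feas}
  c_{ij}+\mu_i\le c_{lj}+\mu_l
  \qquad\text{for all $i,j,l$ with } y_{ij}>0 .
\end{equation}
It \emph{supports} $y$ if $y_{ij}>0$ is equivalent to $x_j\in P_i$. We call a
clustering, balanced or not, \emph{admissible} if some diagram is feasible
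for it.

\subsection{Correspondence of Clusterings and Diagrams}\label{sec:corr}

Our basic step is to shrink some cells until one of their points reaches
another cell.

\begin{lemma}\label{lem:transfer}
Let $\Pd(\mu)$ be feasible for $y$, and let the clusters in
$I\subsetneq[k]$ have positive total weight. One can increase all $\mu_i$,
$i\in I$, by a common amount $t\ge0$ so that the diagram stays feasible and
\[
  y_{ij}>0,\quad x_j\in P_l
  \qquad\text{for some $i\in I$, $l\notin I$ and $j$.}
\]
\end{lemma}

\begin{proof}
Only the inequalities \eqref{eq:feas} with $i\in I$ and $l\notin I$ become
tighter. For
\[
  t:=\min\{c_{lj}+\mu_l-c_{ij}-\mu_i:\ i\in I,\ l\notin I,\ y_{ij}>0\}
\]
they all remain true, and one of them becomes an equation.
\end{proof}

The new diagram remains feasible if we move any part of the mass $y_{ij}$ to
cluster $l$. We call this a \emph{transfer out of $I$}.

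\begin{lemma}\label{lem:exist}
Some strongly balanced clustering is admissible.
\end{lemma}

\begin{proof}
The clusterings for which a given diagram is feasible form a nonempty compact
set, defined by requiring certain entries to vanish. Only finitely many such
sets exist. Hence some admissible clustering $y$ has least imbalance among all
admissible clusterings.

Suppose that $Q(y)>0$, and let $I$ be the set of clusters of largest excess.
Since the excesses sum to zero, this excess is positive and $I\ne[k]$.
Transfer a small mass $s>0$ out of $I$, say from cluster $i$ to cluster $l$.
The result is admissible, and $Q$ changes by $2s^2-2s(e_i-e_l)$. As $e_i>e_l$,
this is negative for small $s$, a contradiction.
\end{proof}

To state the correspondence, consider the two programs of \cite{BGK},
\begin{gather}
  \min\Big\{\sum_{i,j}c_{ij}y_{ij}:\ y\in\BC\Big\},\tag{P}\label{P}\\
  \max\Big\{\sum_j\omega_j\eta_j-\sum_i\kappa_i\mu_i:\
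  \sigma_{ij}:=c_{ij}+\mu_i-\eta_j\ge0\text{ for all }i,j\Big\},
  \tag{D}\label{D}
\end{gather}
and let $F$ be the set of optimal solutions of \eqref{P}. Feasible solutions
$y$ and $(\mu,\eta)$ are \emph{complementary} if for all $i,j$ at most one of
$y_{ij}$, $\sigma_{ij}$ is positive. They are \emph{strictly complementary} if
exactly one is. The row and column sums of $y\in\BC$ give
\begin{equation}\label{eq:gap}
  \sum_{i,j}c_{ij}y_{ij}
  -\Big(\sum_j\omega_j\eta_j-\sum_i\kappa_i\mu_i\Big)
  =\sum_{i,j}\sigma_{ij}y_{ij}\ \ge\ 0,
\end{equation}
with equality precisely for complementary solutions.

\begin{thm}[{\cite[Theorem 1, Corollaries 2 and 3]{BGK}}]\label{thm:main}
Let $y\in\BC$.
\begin{enumerate}
\item[(a)] Let $\mu\in\R^k$ and $\eta_j:=\min_i(c_{ij}+\mu_i)$. Then
$(\mu,\eta)$ is feasible for \eqref{D}. The diagram $\Pd(\mu)$ is feasible for
$y$ if and only if $y$ and $(\mu,\eta)$ are complementary, and this holds if and
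only if both are optimal. It supports $y$ if and only if they are strictly
complementary.
\item[(b)] We have $y\in F$ if and only if some diagram is feasible for $y$.
\item[(c)] We have $y\in\relint F$ if and only if some diagram supports $y$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By the choice of $\eta$ we have $\sigma_{ij}\ge0$, with equality exactly if
$x_j\in P_i$. This gives every claim except the one on optimality. By
Lemma~\ref{lem:exist}, some pair $y^*$, $(\mu^*,\eta^*)$ is complementary. By
\eqref{eq:gap}, both its members are optimal and the two optimal values agree.
Again by \eqref{eq:gap}, a pair is therefore optimal exactly if it is
complementary.

(b) By (a), $\Pd(\mu^*)$ is feasible for every $y\in F$, and every admissible
$y\in\BC$ lies in $F$.

(c) Let a diagram support $y$. By (a), $F$ consists of those $z\in\BC$ that
vanish wherever $y$ does. So $F$ is cut out of an affine space by inequalities
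$z_{ij}\ge0$ that are all strict at $y$. Hence $y\in\relint F$.

Conversely, let $y\in\relint F$. Every $z\in F$ vanishes wherever $y$ does,
because $y+s(y-z)\ge0$ for small $s>0$. Choose a finite set $V\subset\BC$ with
one clustering for each pattern of zeros that occurs in $\BC$. By (b),
optimality depends only on this pattern, so $V$ contains an optimum for
\emph{every} cost matrix.

Now lower $c_{ij}$ by $\delta>0$ wherever $y_{ij}=0$. The members of $F$ keep
their cost, and for small $\delta$ those of $V\setminus F$ remain more
expensive. Hence $y$ is still optimal, and (b) provides a vector $\mu$ that
satisfies \eqref{eq:feas} for the lowered costs. Restoring the original costs
leaves the left side of \eqref{eq:feas} unchanged and adds $\delta$ to the
right side whenever $y_{lj}=0$. So $\Pd(\mu)$ is feasible for $y$. Since each
$j$ has some $i$ with $y_{ij}>0$, we also get $x_j\notin P_l$ whenever
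$y_{lj}=0$. Thus $\Pd(\mu)$ supports $y$.
\end{proof}

Perturbing costs to make inequalities strict is a familiar device. For matching
markets it is applied to the exchange graph in \cite{CEFF}.

\paragraph{An example}
Let $k=m=2$, let all weights and capacities be $1$, and let
$c=\left(\begin{smallmatrix}0&0\\1&3\end{smallmatrix}\right)$. For $\mu=(0,0)$
both points lie in cell $1$ only. Lemma~\ref{lem:transfer} leads to
$\mu=(1,0)$, and transferring $x_1$ to cluster $2$ gives the unique optimum.
This diagram does not support it, as $x_1$ is still in $P_1$. Lowering $c_{11}$
and $c_{22}$ by $1$ preserves optimality and forces $\mu_1-\mu_2=2$. For the
original costs, $\mu=(2,0)$ indeed gives a supporting diagram.

\section{Application to Integer Clusterings}\label{sec:int}

An entry is \emph{fractional} if $0<y_{ij}<\omega_j$, and the point $x_j$ is
then \emph{split}. A clustering without split points is \emph{integer}. Put
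$\omega_{\max}:=\max_j\omega_j$.

\subsection{Rounding}

The next lemma and its proof are standard, and we include them for
completeness. Shifting along cycles and maximal paths is the pipage rounding of
\cite{AS}; see also \cite{GKPS}, and \cite{LST}, \cite{KMPS} for weighted
assignments. The count in part (a) is essentially that of \cite[Lemma 4]{BGK}.

\begin{lemma}\label{lem:round}
Without making any zero entry positive, every clustering can be turned into
\begin{enumerate}
\item[(a)] a clustering with the same cluster weights, at most $k-1$ split
points and at most $2(k-1)$ fractional entries;
\item[(b)] an integer clustering in which each cluster weight has changed by
less than $\omega_{\max}$.
\end{enumerate}
If all $y_{ij}$ are integers, this takes polynomial time.
\end{lemma}

\begin{proof}
Regard the fractional entries as the edges of a bipartite graph between
clusters and points. No point has degree one. While an edge is left, choose a
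cycle if there is one. Otherwise choose a maximal path of positive length; its
ends are leaves, hence clusters. Alternately add and subtract a common amount
along the chosen edges, as large as the bounds $0\le y_{ij}\le\omega_j$ allow.
This preserves all row and column sums, except at the ends of a path. An edge
disappears and none appears, so there are at most $km$ steps. If all masses are
integers, they remain so.

When the graph is a forest for the first time, no cluster weight has changed.
If it then has $p$ split points and $N$ edges, we have $2p\le N\le p+k-1$.
This gives (a).

The weight of cluster $i$ does not change before $i$ is a leaf. From then on,
only its last fractional entry $y_{ij}$ can change, and it does so by less than
$\omega_j$ in total. This gives (b).
\end{proof}

\subsection{Error Bound and Running Time}

The proof of Lemma~\ref{lem:exist} becomes an efficient algorithm if we cut the
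sorted excesses at their largest gap. Squared residuals also drive the method
of \cite{BCGJ} and the market algorithms of \cite{DPSV}, \cite{DM}. The cut at
a gap is adapted from \cite{DM}, but no maximum flows are needed here.

\begin{thm}[{\cite[Lemma 4, Theorem 5]{BGK}}]\label{thm:int}
\leavevmode
\begin{enumerate}
\item[(a)] Some admissible clustering in $\BC$ has at most $k-1$ split points
and at most $2(k-1)$ fractional entries.
\item[(b)] Some admissible integer clustering satisfies
$|e_i|\le\omega_{\max}$ for all $i$. In particular,
$|e_i|\le\epsilon\kappa_i$ for all $i$ whenever
$\epsilon\ge\max_{l,j}\omega_j/\kappa_l$.
\item[(c)] If all $\omega_j$, $\kappa_i$, $c_{ij}$ are rational, a clustering
as in (b) and the vector $\mu$ of a feasible diagram can be computed in
polynomial time.
\end{enumerate}
\end{thm}

\begin{proof}
Rounding keeps zeros, so it keeps a diagram feasible. Thus (a) and (b) follow
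from Lemmas~\ref{lem:exist} and~\ref{lem:round}.

For (c) we may assume $k\ge2$. Scale the costs to integers; this merely
rescales $\mu$. Scale the weights and capacities by a common factor so that
they become integer multiples of $k$, and let $W:=\sum_j\omega_j$. Start with
$\mu=0$ and each point wholly in a cheapest cluster. All masses will remain
integers.

Let $g$ be the largest gap between consecutive excesses in sorted order. As the
excesses sum to zero,
\begin{equation}\label{eq:g}
  |e_i|\le(k-1)g\qquad\text{for all } i .
\end{equation}
While $g\ge2$, perform the following \emph{round}: let $I$ be the set of
clusters above this gap, and transfer a total mass of
$\Delta:=\lfloor g/2\rfloor$ out of $I$. This much mass is available. Indeed,
either all excesses in $I$ are at least $g/2$ or all others are at most $-g/2$,
so the total excess of $I$ is at least $g/2$. Make each transfer as large as
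possible without exceeding the total $\Delta$. Every transfer but the last then
empties an entry in a row of $I$, and these rows gain nothing. So a round needs
at most $km$ transfers.

If cluster $i\in I$ loses $a_i$ and cluster $l\notin I$ gains $b_l$ in a round,
then $Q$ decreases by
\[
  2\sum_{i\in I}a_ie_i-2\sum_{l\notin I}b_le_l
  -\sum_{i\in I}a_i^2-\sum_{l\notin I}b_l^2
  \ \ge\ 2\Delta(g-\Delta)\ \ge\ \frac{g^2}{3}\ \ge\ \frac{Q}{3k^3}.
\]
Here we used $g/3\le\Delta\le g/2$ and \eqref{eq:g}. Since $Q$ is an integer
and initially at most $kW^2$, there are $O(k^3\log(kW))$ rounds. The numbers
stay short as well. Put $R:=\max c_{ij}-\min c_{ij}$. The $\mu_i$ are always
nonnegative integers, and $t\le R+\max_i\mu_i$ in Lemma~\ref{lem:transfer}.
Hence a transfer at most doubles $R+\max_i\mu_i$, adding at most one bit.

At the end $g\le1$, so $|e_i|<k$ by \eqref{eq:g}. Lemma~\ref{lem:round}(b) now
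gives an integer clustering with $|e_i|<\omega_{\max}+k$ for which the diagram
is feasible. Its excesses and $\omega_{\max}$ are multiples of $k$, whence
$|e_i|\le\omega_{\max}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The correspondence between constrained clusterings and diagrams rests on one
observation: mass can be transferred out of \emph{any} proper set of clusters
that holds some, without losing admissibility. There is thus no need to search
a graph for a suitable set, and the clusters of largest excess will do.
Table~\ref{tab} compares what the different proofs require. The theorems are
those of \cite{BGK}, and the rounding is classical. The simplification lies in
how the diagrams are obtained.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
 & \cite{BGK} & network proofs & this paper\\ \hline
feasible diagram & strong duality & negative cycles, & one transfer\\
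 & & shortest paths & \\ \hline
supporting diagram & strict comple- & cycles of & previous row for\\
 & mentarity & length zero & lowered costs\\ \hline
polynomial time & LP solver & flow algorithm & repeated transfers
\end{tabular}
\caption{Ingredients of the proofs.}\label{tab}
\end{table}

\end{document}
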